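\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtcolorbox{wbox}{colback=white}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{alg}{Algorithm}

\newcommand{\up}[1]{{#1}^{\uparrow}}
\newcommand{\dn}[1]{{#1}^{\downarrow}}
\newcommand{\tx}{\tilde{x}}

\title{Fair Core Imputations for the Assignment Game \\ at the Cost of One Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Different imputations in the {\bf core} of an assignment game can treat an agent very differently. Vazirani singled out three fair ones, the {\bf leximin}, {\bf leximax} and {\bf min-spread} core imputations, and computed each in $O(mn^3)$ time on a graph with $n$ vertices and $m$ edges. We ask: {\bf How much harder is it to find a fair core imputation than an arbitrary one}?

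Given a maximum weight matching and any one core imputation, we find the leximin and leximax core imputations in {\bf near-linear time}, $O((m+n\log n)\log n\log W)$, for integer weights at most $W$. We find a min-spread core imputation in $O(m+n\log n)$ time for arbitrary weights. These algorithms are deterministic and combinatorial. Starting from scratch, all three imputations can therefore be computed in $m^{1+o(1)}\log W$ time. We also obtain the strongly polynomial bound $O(mn+n^2\log n)$, that of the Hungarian method.

The main tool is a data structure which keeps a solution of a system of difference constraints {\bf central in every coordinate} while the bounds on the variables are tightened.
\end{abstract}

\section{Introduction}
\label{sec.intro}

{\bf Stability and fairness} are separate demands on a division of profit. In the assignment game, stability is well understood: Shapley and Shubik \cite{SS71} showed that the core consists of the optimal dual solutions of the maximum weight matching LP. A matching algorithm thus supplies a core imputation, but it may be one that gives an agent nothing and her partner everything.

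Vazirani \cite{Vaz24} proposed {\bf three solution concepts} for choosing within the core:
\begin{enumerate}
\item the {\bf leximin core imputation}, which gives priority to raising the lowest profits;
\item the {\bf leximax core imputation}, which gives priority to lowering the highest profits;
\item a {\bf min-spread core imputation}, which confines the profits of the essential agents to as short an interval as possible.
\end{enumerate}
He gave combinatorial $O(mn^3)$ algorithms for all three and asked for a speed-up. We know of no later improvement.

The profits in a core imputation add up to the weight of a maximum weight matching, so none of the three can be found faster than this weight. We show that for integer weights, {\bf fairness costs only near-linear time beyond the matching}. Given a maximum weight matching and one core imputation, we compute:
\begin{enumerate}
\item the leximin and leximax core imputations in time $O((m+n\log n)\log n\log W)$, if the weights are integers at most $W$ (Theorem \ref{thm.main});
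\item the same two imputations in time $O(mn+n^2\log n)$, for arbitrary weights (Theorem \ref{thm.strong});
\item a min-spread core imputation in time $O(m+n\log n)$, for arbitrary weights (Theorem \ref{thm.spread}).
\end{enumerate}
From scratch, this gives a deterministic $m^{1+o(1)}\log W$ bound for all three (Corollary \ref{cor.scratch}). For polynomially bounded weights it is {\bf optimal up to a factor of $m^{o(1)}$}. For arbitrary weights the total is $O(mn+n^2\log n)$, which to our knowledge is the best strongly polynomial bound for the matching itself. We do not obtain a near-linear bound independent of $W$ in the first item; see Section \ref{sec.discussion}.

\subsection{Why can the Clock be Run in Near-Linear Time?}
\label{sec.framework}

As in \cite{Vaz24}, a {\bf clock} raises a common lower bound on the profits, and a profit is frozen once it can rise no further. There may be $\Omega(n)$ freezing events, and the natural way to locate each is a shortest path computation.

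Our algorithm does not locate the events directly. It keeps a {\bf central} imputation, in which every profit lies well inside the range that is still possible for it. The algorithm does nothing for an agent until the clock reaches her current profit, and at that moment her range shrinks by a constant factor. Each agent therefore needs attention only $O(\log W)$ times.

The difficulty is to stay central. The ranges have very different lengths, their endpoints are shortest path distances that may change after every step, and the imputation must remain exactly feasible. We use {\bf alternating floors and ceilings}, whose margins from the two ends of the ranges decrease geometrically. Clipping against them in turn makes each coordinate zigzag until it comes to rest, and it comes to rest at a central position. Each floor or ceiling need only be known to the accuracy of its own margin. This freedom lets us move it in large steps, which pay for the searches that find them.

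\section{Related Works}
\label{sec.related}

{\bf Comparison with Vazirani's algorithms:}
The $O(mn^3)$ bound of \cite{Vaz24} comes from classifying the edges and vertices by $O(m)$ matching computations; the remaining steps are bounded there by $O(mn\log n)$. We need no classification of edges, and we read off the essential agents from two runs of Dijkstra's algorithm. That observation alone would leave an algorithm which is quadratic on sparse graphs. Our main contribution is to remove the remaining factor of $n$. We take from \cite{Vaz24} the solution concepts, the clock, and Theorem \ref{thm.essential} below. Uniqueness of the leximin and leximax imputations is also proved there.

{\bf Comparison with incremental shortest paths:}
Tightening a bound on a variable amounts to inserting an arc at the source or the sink of a shortest path problem. G\'orkiewicz and Karczmarz \cite{GK25} maintain $(1+\epsilon)$-approximate distances under insertions at the source in near-linear total time. This is the closest result we know to our data structure. It does not suffice here: we need an exactly feasible point, with error small compared to the {\em difference} of two distances, and this difference may be far smaller than either. Our rule for stopping a search is the region growing technique of \cite{Awe85, LR99, GVY96}.

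{\bf Other related results:}
Arin and I\~narra \cite{AI01} studied the leximin core allocation of general cooperative games. LPs for the max-min, min-max and min-spread problems appear in \cite{Vaz23}, and Gangam et al.\ \cite{GGSV24} treat leximin and leximax imputations in other games. Raising a common level and freezing the bottlenecks is the classical procedure for max-min fairness \cite{BG92}. Bounds of about $mn$ are known for related lexicographic problems on potentials, namely minimum balancing \cite{YTO91}, Lipschitz extension \cite{KRSS15} and strict isotonic regression \cite{KRS15}. Our Theorem \ref{thm.strong} follows the same pattern of repeatedly fixing a critical path.

\section{Definitions and Preliminary Facts}
\label{sec.prelim}

An {\bf assignment game} is given by a bipartite graph $G=(U,V,E)$ with positive edge weights $w$. It has $n$ vertices, called {\bf agents}, none of them isolated, and $m$ edges. The {\bf worth} of a set of agents is the largest weight of a matching within it. A {\bf core imputation} divides the worth of $U\cup V$ into non-negative {\bf profits} so that every set of agents receives at least its worth. An agent is {\bf essential} if every maximum weight matching covers her.

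Running times count arithmetic operations and comparisons. When the weights are integers, $W\ge2$ is an upper bound on them, and the numbers we compute have $O(\log(nW))$ bits.

\subsection{Two Known Results on the Core}

Fix a maximum weight matching $M$. We state the first result in its complementary slackness form.

\begin{theorem}[Shapley and Shubik \cite{SS71}]
\label{thm.SS}
Non-negative profits form a core imputation if and only if the agents not covered by $M$ get zero, and the profits at the ends of each edge add up to at least its weight, with equality on the edges of $M$.
\end{theorem}

\begin{theorem}[Vazirani \cite{Vaz24}]
\label{thm.essential}
An agent is essential if and only if some core imputation gives her a positive profit.
\end{theorem}

\subsection{The Core as a Set of Potentials}

Let $D=(N,A)$ be a digraph with at most $n$ {\bf nodes} and $m$ {\bf arcs}, and with arc lengths $\ell_{ij}$ of either sign.

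\begin{definition}
A vector $x\in\mathbb{R}^N$ is a {\bf potential} if $x_j\ge x_i-\ell_{ij}$ for all $(i,j)\in A$. The set of potentials with $p\le x\le q$ is denoted by $K(p,q)$.
\end{definition}

We assume that a potential exists, so $D$ has no negative cycle. Let $d(i,j)$ be the distance from $i$ to $j$, which is $\infty$ if there is no path. For a vector $c$, put
\[ \up{c}_j=\max_i\,(c_i-d(i,j)), \qquad \dn{c}_i=\min_j\,(c_j+d(i,j)). \]
The following facts are standard.

\begin{lemma}
\label{lem.basic}
\begin{enumerate}
\item The coordinatewise maximum and minimum of two potentials are potentials. The least potential above $c$ is $\up{c}$, and the greatest potential below $c$ is $\dn{c}$.
\item $K(p,q)\neq\emptyset$ if and only if $p_i-d(i,j)\le q_j$ for all $i,j$. If so, its least point is $L=\up{p}$ and its greatest point is $H=\dn{q}$.
\item Given one potential, $\up{c}$ and $\dn{c}$, with the nodes attaining the extrema, can be found in $O(m+n\log n)$ time.
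\end{enumerate}
\end{lemma}

\begin{proof}
Closure under maximum and minimum is immediate. Summing along a path shows that every potential satisfies $x_j\ge x_i-d(i,j)$, and $\up{c}$ and $\dn{c}$ are potentials by the triangle inequality. This gives the first two parts. For a potential $\pi$, the {\bf reduced lengths} $\ell_{ij}+\pi_j-\pi_i$ are non-negative. Dijkstra's algorithm with Fibonacci heaps \cite{FT87}, started with labels $\pi-c$, ends with labels $\pi-\up{c}$. For $\dn{c}$, reverse the arcs and the signs.
\end{proof}

Now write $M=\{(a_i,b_i): i\in N\}$ with $a_i\in U$, and let $w_i=w(a_i,b_i)$. For each edge $(a_j,b_i)$ with $i\ne j$, give $D$ an arc $(i,j)$ of length $w_i-w(a_j,b_i)$. Let $p^0_i$ be the largest weight of an edge from $a_i$ to an unmatched agent, and let $w_i-q^0_i$ be the largest weight of an edge from $b_i$ to an unmatched agent; in both cases take $0$ if there is no such edge.

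\begin{lemma}
\label{lem.core}
The core imputations are obtained by taking $x\in K^0:=K(p^0,q^0)$ and paying $x_i$ to $a_i$, $w_i-x_i$ to $b_i$, and $0$ to the unmatched agents.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm.SS}. The condition for the edge $(a_j,b_i)$ is $x_j+w_i-x_i\ge w(a_j,b_i)$, which is the condition for the arc $(i,j)$. The bounds express non-negativity and the conditions for edges with one unmatched end. No edge has two unmatched ends, since $M$ has maximum weight.
\end{proof}

In particular, any core imputation provides the potential needed in Lemma \ref{lem.basic}.

\section{Solution Concepts: Properties and Examples}
\label{sec.properties}

\begin{definition}
\label{def.fair}
Consider the profits of the essential agents. A core imputation is {\bf leximin} if their list in increasing order is lexicographically largest. It is {\bf leximax} if their list in decreasing order is lexicographically smallest.\footnote{This is the notion described in the introduction of \cite{Vaz24}; the formal definition there has ``largest'' in this place.} It is {\bf min-spread} if the difference between the largest and the smallest of them is minimum.
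\end{definition}

\begin{example}
\label{ex.small}
Take edges $(a_1,b_1)$, $(a_2,b_2)$ and $(a_1,b_2)$ of weights $6$, $10$ and $12$. Then $D$ has the single arc $(2,1)$, of length $-2$. The leximin profits of $(a_1,b_1,a_2,b_2)$ are $(4,2,2,8)$ and the leximax profits are $(6,0,4,6)$. Both have the minimum spread, $6$.
\end{example}

Two increasing lists of equal length are compared by finding the smallest number whose multiplicities in them differ; the list with fewer copies is larger. Hence {\bf common entries can be cancelled}, and the same holds for decreasing lists. By Theorem \ref{thm.essential}, we may therefore define leximin and leximax using all matched agents.

We treat these two concepts together. Give each node $i$ two {\bf scores}, an {\bf up-score} $x_i-\alpha_i$ and a {\bf down-score} $\beta_i-x_i$. Call $x\in K^0$ {\bf optimal} if its list of scores in increasing order is lexicographically largest. Optimal points exist by compactness. For $(\alpha_i,\beta_i)=(0,w_i)$ the scores are the profits, and optimal means leximin. For $(\alpha_i,\beta_i)=(w_i,0)$ the scores are the negated profits, and optimal means leximax.

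\subsection{The Clock}

A {\bf state} consists of a time $t$ and a set of {\bf frozen} scores $f$, each with a value $\theta_f\le t$. The other scores are {\bf active}. For any $\tau$, let $K_\tau$ be the set of points of $K^0$ at which every frozen score $f$ is at least $\theta_f$ and every active score is at least $\tau$. Initially nothing is frozen and $t$ is so low that $K_t=K^0$. There are two {\bf legal moves}:
\begin{itemize}
\item {\bf Advance} $t$ to a larger time $\tau$ with $K_\tau\ne\emptyset$.
\item {\bf Freeze} an active score $f$ which equals $t$ throughout $K_t$, and set $\theta_f=t$.
\end{itemize}

\begin{lemma}
\label{lem.clock}
After any sequence of legal moves, $K_t$ contains every optimal point. Once all scores are frozen, $K_t$ is a single point.
\end{lemma}

\begin{proof}
Freezing does not change $K_t$ and advancing shrinks it, so frozen scores are constant on $K_t$. This gives the second claim. When we advance to $\tau$, compare $x\in K_t\setminus K_\tau$ with $z\in K_\tau$. After the frozen scores are cancelled, the least score of $x$ is below $\tau$ and that of $z$ is not. So $x$ is not optimal.
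\end{proof}

Let $I$ and $J$ be the sets of nodes whose up-score, respectively down-score, is active. Let $P,Q$ be the bounds $p^0,q^0$ tightened by the constraints $f\ge\theta_f$ of the frozen scores. If some score is active, define the {\bf critical time} $t^*=\max\{\tau: K_\tau\ne\emptyset\}$.

\begin{lemma}
\label{lem.critical}
The critical time is the least of the numbers
\[
\frac{\beta_j-\alpha_i+d(i,j)}{2}\ \ (i\in I, j\in J),\qquad
Q_j-\alpha_i+d(i,j)\ \ (i\in I, j\in N),\qquad
\beta_j-P_i+d(i,j)\ \ (i\in N, j\in J).
\]
The active scores occurring in a least term equal $t^*$ throughout $K_{t^*}$. If all weights are even integers and all frozen values are integers, then $t^*$ is an integer.
\end{lemma}

\begin{proof}
The lower bounds defining $K_\tau$ are $P_i$ and, for $i\in I$, $\alpha_i+\tau$. The upper bounds are $Q_j$ and, for $j\in J$, $\beta_j-\tau$. Apply Lemma \ref{lem.basic}(2) to each pair of bounds. The pairs $(P_i,Q_j)$ impose nothing, as $K_t\neq\emptyset$, and the others give the three families. A term with $i=j$ is finite.

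For a least term at $\tau=t^*$, its lower bound on $x_i$ equals its upper bound on $x_j$ plus $d(i,j)$. Since $x_i\le x_j+d(i,j)$, both bounds hold with equality throughout $K_{t^*}$. Finally, the only terms that are halved involve no frozen value, and their numerators are even if the weights are.
\end{proof}

\begin{theorem}
\label{thm.strong}
Given $M$ and a core imputation, the leximin and leximax core imputations can be computed in $O(mn+n^2\log n)$ time. Each is unique, and each is half-integral if the weights are integers.
\end{theorem}

\begin{proof}
Repeatedly advance to $t^*$, if it exceeds $t$, and freeze the active scores of a least term. There are at most $n$ rounds. A round computes $\up{P}$ and $\up{c}$, where $c$ is $\alpha$ on $I$ and $-\infty$ elsewhere, and then scans the nodes $j$. Lemma \ref{lem.clock} gives correctness and uniqueness. By Lemma \ref{lem.critical}, every frozen value is half of an integer combination of the weights. It is also a profit or a negated profit, so the algorithm is strongly polynomial.
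\end{proof}

The same argument locates these points in the core, as asked in \cite{Vaz24}. Say that $i$ {\bf presses on} $j$ at $x$ if $x_i=x_j+d(i,j)$, that is, if a path of tight arcs leads from $i$ to $j$.

\begin{corollary}
\label{cor.char}
A point $x\in K^0$ is optimal if and only if both of the following hold.
\begin{enumerate}
\item Every node $i$ presses on a node $j$ with $x_j=q^0_j$ or $\beta_j-x_j\le x_i-\alpha_i$.
\item Every node $j$ is pressed on by a node $i$ with $x_i=p^0_i$ or $x_i-\alpha_i\le\beta_j-x_j$.
\end{enumerate}
\end{corollary}

\begin{proof}
At the optimal point, the term that froze a score provides the required pair. Conversely, let $x$ satisfy the conditions and let $z\in K^0$ differ from $x$. Cancel the scores on which they agree, and let $f$ be a remaining score that is least at $x$. If $f(z)>f(x)$, the condition for $f$ provides a score $f'$ with $f'(z)<f'(x)\le f(x)$. So in either case some remaining score at $z$ is below $f(x)$, and $z$ is worse than $x$.
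\end{proof}

\section{High Level Algorithmic Ideas}
\label{sec.high}

In Sections \ref{sec.high}--\ref{sec.proof}, lengths and bounds are integers. For the current bounds $p,q$, we write $L$ and $H$ for the least and greatest points of $K(p,q)$. The {\bf gap} of node $v$ is the integer $g_v=H_v-L_v$. Our algorithm does not maintain $L$, $H$ or $g$.

\begin{definition}
A point $y\in K(p,q)$ is {\bf central} if $L_v+g_v/12\le y_v\le H_v-g_v/12$ for every node $v$. An {\bf update} raises one bound $p_s$ or lowers one bound $q_s$, leaving $K(p,q)$ non-empty.
\end{definition}

\begin{theorem}
\label{thm.center}
Suppose that initially $0\le p\le q\le R$, where $R\ge 2$ and $\log R=O(n)$, and that a point of $K(p,q)$ is given. A central point can be maintained explicitly and deterministically under any sequence of updates. The total time is $O((m+n\log n)\log n\log R)$, plus $O(\log n)$ per update. The total number of changes to coordinates of the point is $O((m+n\log n)\log R)$.
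\end{theorem}

We prove this in Section \ref{sec.proof}. With it, the clock is run as in Algorithm \ref{alg.main}, where $y$ always denotes the current central point.

\begin{wbox}
\begin{alg}
\label{alg.main}
{\bf (Algorithm for Leximin and Leximax Core Imputations)}
\begin{enumerate}
\item {\bf Initialization:} Double the weights and the given imputation. Set $(p,q)\leftarrow(p^0,q^0)$, $R\leftarrow 2W$ and $t\leftarrow-2W$. Make all scores active.
\item {\bf While} some score is active {\bf do}:
\begin{enumerate}
\item Let $f$ be an active score whose value at $y$ is least, and let $i$ be its node.
\item $t\leftarrow\max\{t,\lceil f(y)\rceil\}$.
\item {\bf If} $f$ is an up-score {\bf then} $p_i\leftarrow\max\{p_i,\alpha_i+t\}$ {\bf else} $q_i\leftarrow\min\{q_i,\beta_i-t\}$. \\ Update $y$.
\item {\bf If} now $f(y)=t$ {\bf then} freeze $f$.
\end{enumerate}
\item {\bf Output:} the imputation given by $y/2$.
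\end{enumerate}
\end{alg}
\end{wbox}

\subsection{Floors and Ceilings}

Define the {\bf margins} $\mu_k=2^k/8$, and let $h$ be the least even integer with $\mu_h\ge2R$. Thus $h=O(\log R)$. There is a potential $x^k$ for each {\bf level} $k=h,h-1,\dots,0$. The top one never changes: $x^h=C^h=\pi+\frac32\mu_h$, where $\pi$ is the initial value of $L$. Each lower level has a vector $c^k$ and satisfies the following.

{\bf Invariant 1:} For $k<h$,
\[
\begin{array}{llll}
k\text{ even:}\quad & p+\mu_k\le c^k\le p+2\mu_k,\quad & C^k=\up{(c^k)},\quad & x^k=\max(x^{k+1},C^k);\\[2pt]
k\text{ odd:} & q-2\mu_k\le c^k\le q-\mu_k, & C^k=\dn{(c^k)}, & x^k=\min(x^{k+1},C^k).
\end{array}
\]
We call $C^k$ a {\bf floor} if $k$ is even and a {\bf ceiling} if $k$ is odd. They are used only in the analysis. Floors will only rise and ceilings will only fall. Invariant 1 gives
\begin{equation}
\label{eq.bands}
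L+\mu_k\le C^k\le L+2\mu_k\quad(k\text{ even}),\qquad H-2\mu_k\le C^k\le H-\mu_k\quad(k\text{ odd}).
\end{equation}
This holds for $k=h$ as well, because $|\pi_v-L_v|\le R\le\mu_h/2$ at all times.

\begin{definition}
Node $v$ {\bf turns} at level $k<h$ if $x^k_v\ne x^{k+1}_v$, and otherwise it {\bf rests} at level $k$. Every node turns at level $h$. Note that a node which turns at level $k$ has $x^k_v=C^k_v$.
\end{definition}

\begin{example}
Let $L_v=0$ and $H_v=10$, and let every floor and ceiling be exactly at its margin. For the margins $16,8,4,2,1,\dots$, the values $x^k_v$ are $-6,8,6,6,6,\dots$. The node comes to rest at $6$.
\end{example}

\begin{lemma}
\label{lem.zigzag}
\begin{enumerate}
\item If $v$ rests at level $k$, then $L_v+\mu_k\le x^k_v\le H_v-\mu_k$, and $v$ rests at all lower levels.
\item If $v$ turns at level $k$, then $g_v<6\mu_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
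For the first part, $x^k_v=x^{k+1}_v$, and one of these two levels has a floor and the other a ceiling. So (\ref{eq.bands}) gives both inequalities. For $j<k$ we have $2\mu_j\le\mu_k$. Hence at $v$ every lower floor is at most $x^k_v$, and every lower ceiling is at least $x^k_v$.

The second part is clear for $k=h$. Otherwise $v$ turns at level $k+1$ too, by the first part. If $k$ is even, then
\[ H_v-4\mu_k\le C^{k+1}_v=x^{k+1}_v<C^k_v\le L_v+2\mu_k. \]
The case of odd $k$ is symmetric.
\end{proof}

The inequalities of Lemma \ref{lem.zigzag} for level $k$ use Invariant 1 only at levels $k$ and above.

\begin{lemma}
\label{lem.central}
Put $y_v=x^0_v$ if $v$ rests at level $0$, and $y_v=\lfloor x^0_v\rfloor$ otherwise. Then $y$ is central.
\end{lemma}

\begin{proof}
Suppose $v$ rests at level $0$, and let $k$ be the highest level at which it rests. Then $y_v=x^k_v$ lies in $[L_v+\mu_k,H_v-\mu_k]$, and $g_v<6\mu_{k+1}=12\mu_k$. If instead $v$ turns at level $0$, then $g_v<3/4$, so $g_v=0$. Moreover $x^0_v=C^0_v\in[L_v+\frac18,L_v+\frac14]$, so $y_v=L_v=H_v$. In both cases the required inequalities hold and $y_v=\min(x^0_v,H_v)$. Hence $y$ is a potential between $L$ and $H$.
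\end{proof}

\section{Remaining Ideas of the Algorithm}
\label{sec.remaining}

We describe how to restore Invariant 1 when $p_s$ is raised to $p'_s$. Lowering $q_s$ is symmetric: reverse the arcs and the signs, and exchange floors with ceilings. An update is handled by a {\bf sweep} from the top level down. Primes denote values after the update.

The {\bf size} of a node is $\omega(v)=\deg(v)+\lceil\log_2n\rceil$, counting arcs in both directions, and $\omega(S)=\sum_{v\in S}\omega(v)$. With Fibonacci heaps, a run of Dijkstra's algorithm that scans the set $S$ takes $O(\omega(S))$ time. Note that $\omega(N)=O(m+n\log n)$.

\subsection{Storing the Levels}

Node $v$ stores the {\bf entries} $x^k_v$ only for $k\ge r(v)$, where $r(v)<h$ never increases.

{\bf Invariant 2:} Either $r(v)=0$ or $v$ rests at level $r(v)$. Furthermore, $g_v<12\mu_{r(v)}$.

By Lemma \ref{lem.zigzag}, $x^k_v$ is then the entry of $v$ at level $\max\{k,r(v)\}$.

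For even $k$, we store only the last number explicitly assigned to $c^k_v$, and take $c^k_v$ to be the larger of this number and $p_v+\mu_k$. So raising $p_s$ implicitly replaces $c^k_s$ by $\max\{c^k_s,p'_s+\mu_k\}$ at all even levels, at no cost. Odd levels are symmetric.

Initially $c^k=p+\mu_k$ or $c^k=q-\mu_k$, so that $C^k=L+\mu_k$ or $C^k=H-\mu_k$. We take $r(v)$ to be the highest level at which $v$ rests, or $0$ if there is none. Both invariants hold, and the initialization takes $O(m+n\log n+nh)$ time.

\subsection{Following the Level Above}
\label{sec.follow}

When the sweep reaches level $k$, the vector $x'^{\,k+1}$ is known. The first task is to clip it against the {\em old} floor or ceiling, that is, to compute the potential
\[ \tx=\max(x'^{\,k+1},C^k)\quad(k\text{ even}),\qquad \tx=\min(x'^{\,k+1},C^k)\quad(k\text{ odd}). \]

\begin{lemma}
\label{lem.follow}
Given a set $B\subseteq N$ and access to $\tx$ outside $B$, we can compute $\tx$ on $B$ in $O(\omega(B))$ time.
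\end{lemma}

\begin{proof}
Let $k$ be even; the other case is symmetric. Then $\tx$ is the least potential above both $x'^{\,k+1}$ and $c^k$. For $v\in B$, let $e_v$ be the largest of $x'^{\,k+1}_v$, $c^k_v$, and the numbers $\tx_u-\ell_{uv}$ for arcs $(u,v)$ with $u\notin B$. Compute $\up{e}$ in the subgraph induced by $B$, using $\pi$ for the reduced lengths.

The restriction of $\tx$ to $B$ is a potential of this subgraph above $e$, so $\up{e}\le\tx$ on $B$. Replace $\tx$ by $\up{e}$ on $B$. Arcs inside $B$ and entering $B$ are satisfied by construction. Arcs leaving $B$ are satisfied because the values at their tails have not increased. The result is thus a potential above $x'^{\,k+1}$ and $c^k$, and by minimality it equals $\tx$.
\end{proof}

\subsection{Pushing a Floor}
\label{sec.push}

Suppose $k$ is even and $\tx_s<p'_s+\mu_k$. Then level $k$ must rise at $s$. Invariant 1 allows any new value of $c^k_s$ in $[p'_s+\mu_k,\,p'_s+2\mu_k]$. We choose one for which most of the nodes that move, counted by size, move far.

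Let $\lambda=O(\log n)$ be the least power of two with $2^\lambda\ge\omega(N)$, and let $\Delta_k=\mu_k/\lambda$. Define
\[ \rho(v)=\tx_v+d(s,v)-p'_s-\mu_k,\qquad S_j=\{v:\rho(v)<j\Delta_k\}\quad(0\le j\le\lambda). \]
We have $s\in S_0$. Let $j\in\{1,\dots,\lambda\}$ be least such that
\begin{equation}
\label{eq.grow}
\omega(S_j)\le2\,\omega(S_{j-1}).
\end{equation}
Such a $j$ exists, since otherwise $\omega(S_\lambda)>2^\lambda\ge\omega(N)$. A {\bf push} assigns the value $c'^{\,k}_s=p'_s+\mu_k+j\Delta_k$ and raises the entry of each $v\in S_j$ by $j\Delta_k-\rho(v)$, that is, to $c'^{\,k}_s-d(s,v)$. Every node of $S_{j-1}$ rises by more than $\Delta_k$; we say that it makes a {\bf long move}.

The number $\rho(v)-\rho(s)$ is the distance from $s$ to $v$ under the lengths reduced by $\tx$. So Dijkstra's algorithm lists the nodes in increasing order of $\rho$, and we stop it when it has scanned $S_j$. The push takes $O(\omega(S_j)+\lambda)=O(\omega(S_j))$ time.

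\begin{wbox}
\begin{alg}
\label{alg.sweep}
{\bf (Sweep after Raising $p_s$ to $p'_s$)}

{\bf For} $k=h-1,\dots,0$ {\bf do}:
\begin{enumerate}
\item {\bf Follow:} Let $B$ be the set of nodes $v$ with $r(v)\le k$ whose entry at level $k+1$ changed in this sweep. Replace their entries at level $k$ by $\tx$, using Lemma \ref{lem.follow}.
\item {\bf Push:} {\bf If} $k$ is even and $\tx_s<p'_s+\mu_k$ {\bf then} perform a push.
\item {\bf Extend:} {\bf If} $k>0$ {\bf then}, for each $v$ with $r(v)=k$ that now turns at level $k$, set $r(v)\leftarrow k-1$. Create its entry at level $k-1$, with the old value $x^k_v$.
\end{enumerate}
\end{alg}
\end{wbox}

\subsection{Skipping Idle Levels}

Only nodes that lie in $B$ or are moved by the push need to be examined in Step 3. For any other node with $r(v)=k$, the entries at levels $k$ and $k+1$ are unchanged, and it still rests.

Thus nothing happens at a level where $B$ is empty and there is no push. Whenever $B$ is empty, we jump to the highest even level $k$ with $r(s)\le k<h$ at which the entry of $s$ is below $p'_s+\mu_k$. If there is none, the sweep ends. (The proof of Lemma \ref{lem.sweep} shows that no push occurs below level $r(s)$.) To find this level, each node keeps a balanced tree on its even levels, storing subtree minima of $x^k_v-\mu_k$, and a symmetric tree on its odd levels. A query, or a change of an entry, costs $O(\log h)=O(\log n)$.

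\section{Proof of Correctness and Running Time}
\label{sec.proof}

\begin{lemma}
\label{lem.sweep}
Algorithm \ref{alg.sweep} restores Invariants 1 and 2. It never lowers a floor or raises a ceiling.
\end{lemma}

\begin{proof}
We use downward induction on $k$. Assume that when level $k$ is reached:
\begin{itemize}
\item Invariant 1 holds at the levels above $k$ for the new bounds, and the entries there are the new values;
\item every node with $r(v)>k$ rests at level $r(v)$ in the new state;
\item the entries at levels $k$ and below are the old values.
\end{itemize}
First let $r=r(v)>k$. By Lemma \ref{lem.zigzag}, $x'^{\,k+1}_v=x'^{\,r}_v\in[L'_v+\mu_r,H'_v-\mu_r]$. Since $L\le L'$ and $H'\le H$, a floor at level $k$, old or new, is at most $L'_v+2\mu_k\le L'_v+\mu_r$ at $v$. Similarly a ceiling is at least $H'_v-\mu_r$. So $\tx_v=x'^{\,k}_v=x'^{\,r}_v$, and no push at this level moves $v$. In particular there is no push if $r(s)>k$.

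Next let $r(v)\le k$ and $v\notin B$. Then $x'^{\,k+1}_v=x^{k+1}_v$, so $\tx_v=x^k_v$ is the stored entry. Hence $\tx$ is available outside $B$, and Step 1 computes it correctly on $B$.

If $k$ is odd, then $c^k$ is unchanged and $x'^{\,k}=\tx$. If $k$ is even, then only $c^k_s$ changes, and the old value satisfies $c^k_s\le\tx_s$. There are two cases. If $\tx_s\ge p'_s+\mu_k$, then the implicit new value of $c^k_s$ is still at most $\tx_s$, and $x'^{\,k}=\tx$. Otherwise the push increases $c^k_s$ to a value permitted by Invariant 1 and computes
\[ x'^{\,k}_v=\max\{\tx_v,\;c'^{\,k}_s-d(s,v)\}. \]
In both cases Invariant 1 now holds at level $k$.

A node extended in Step 3 rested at level $k$ in the old state, so its new entry equals the old value $x^{k-1}_v$. It turns at level $k$ in the new state, so $g'_v<6\mu_k=12\mu_{k-1}$. The nodes that keep $r(v)=k>0$ rest at level $k$. Since gaps never increase, this completes the induction and proves Invariant 2.
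\end{proof}

The next two lemmas concern the whole sequence of updates, of both kinds.

\begin{lemma}
\label{lem.pushes}
The sets moved by the pushes at level $k$ have total size at most $12\lambda\,\omega(N)$.
\end{lemma}

\begin{proof}
Let $k$ be even; the other case is symmetric. Fix a point $z$ that satisfies the bounds after the last update, so that $L\le z\le H$ at all times. Suppose a push raises $v$ from $\tx_v$ to $x'^{\,k}_v$. Then $v$ turns at level $k$ in the new state, hence also at level $k+1$. By (\ref{eq.bands}),
\[ z_v-4\mu_k\;\le\; C'^{\,k+1}_v\;=\;x'^{\,k+1}_v\;\le\;\tx_v\;<\;x'^{\,k}_v\;=\;C'^{\,k}_v\;\le\; z_v+2\mu_k. \]
Also $\tx_v\ge C^k_v$, and floors never fall. So the intervals $(\tx_v,x'^{\,k}_v]$ of different pushes at level $k$ are disjoint, and they all lie in one interval of length $6\mu_k$. Thus $v$ makes at most $6\mu_k/\Delta_k=6\lambda$ long moves at this level. By (\ref{eq.grow}), the nodes making long moves account for at least half the size of each moved set.
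\end{proof}

\begin{lemma}
\label{lem.changes}
If $v$ is moved by $\kappa_v$ pushes in all, then Step 1 changes an entry of $v$ at most $2\kappa_v+h$ times.
\end{lemma}

\begin{proof}
Suppose Step 1 changes the entry of $v$ at level $k$. We claim that the gaps before and after the update satisfy
\begin{equation}
\label{eq.window}
g_v\ge3\mu_k\qquad\text{and}\qquad g'_v<12\mu_k.
\end{equation}
The second inequality follows from $r(v)\le k$ and Invariant 2. For the first, let $k$ be even; the other case is symmetric. Since $\max(x^{k+1}_v,C^k_v)\neq\max(x'^{\,k+1}_v,C^k_v)$, one of $x^{k+1}_v$ and $x'^{\,k+1}_v$ exceeds $C^k_v\ge L_v+\mu_k$. Both are at most $H_v-2\mu_k$, by (\ref{eq.bands}) and $H'\le H$. This proves the claim.

By (\ref{eq.window}), either $g'_v<3\mu_k\le g_v$ or $3\mu_k\le g'_v<12\mu_k$. The first case occurs at most once for each level, since gaps never increase. The second occurs for at most two levels in each sweep. Finally, Step 1 changes an entry of $v$ only if the entry above it has changed. So the first change to $v$ in any sweep is made by a push, and at most $\kappa_v$ sweeps change $v$ at all.
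\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.center}]
By Lemmas \ref{lem.central} and \ref{lem.sweep}, the point $y$ is central after every update. The entries of $v$ are changed or created $O(\kappa_v+h)$ times, by Lemma \ref{lem.changes}. Each such event puts $v$ into at most one set $B$ and costs $O(\omega(v))$ in all, including the work on the trees. Every level that a sweep visits has a non-empty $B$ or a push. So, apart from $O(\log n)$ per update, the total time is of order
\[ \sum_v\omega(v)(\kappa_v+h)\;\le\;(12\lambda+1)\,h\,\omega(N)\;=\;O((m+n\log n)\log n\log R), \]
by Lemma \ref{lem.pushes}. The coordinate $y_v$ changes only when an entry of $v$ does. As $\omega(v)\ge\log_2 n$, the bound on the number of changes follows from the same sum.
\end{proof}

We return to Algorithm \ref{alg.main}. Recall that $K_t$ is the set defined by the clock, whereas $K(p,q)$ reflects only the constraints imposed so far in Step 2(c).

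{\bf Invariant 3:} The time and the frozen values are integers, $K_t\subseteq K(p,q)\subseteq K^0$, and every frozen score is constant on $K(p,q)$.

\begin{lemma}
\label{lem.outer}
Algorithm \ref{alg.main} makes only legal moves and maintains Invariant 3. It selects each score $O(\log W)$ times.
\end{lemma}

\begin{proof}
Suppose Step 2(b) changes $t$. At $y$, every frozen score has its frozen value and every active score is at least $f(y)$. So $y\in K_{f(y)}$ and $t^*\ge f(y)$. By Lemma \ref{lem.critical}, $t^*$ is an integer. Hence $t^*\ge\lceil f(y)\rceil$, and the advance is legal.

Step 2(c) imposes $f\ge t$, which holds on $K_t$. So $K(p,q)$ still contains the non-empty set $K_t$.

Assume now that $f$ is an up-score; the other case is symmetric. If the test in Step 2(d) succeeds, then $y_i=\alpha_i+t\le p_i\le L_i$. Since $y$ is central, $g_i=0$. So $f$ equals $t$ throughout $K(p,q)$, and freezing it is legal.

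It remains to count selections. Just before Step 2(c) we have $f(y)\le t$. If $g_i>0$, the step raises $L_i$ to at least $\alpha_i+t\ge y_i\ge L_i+g_i/12$, so the gap falls to at most $11g_i/12$. If $g_i=0$, then $f$ is constant on $K(p,q)\supseteq K_t$. It therefore equals $t$, and it is frozen in Step 2(d). Gaps are integers at most $2W$, and the bound follows.
\end{proof}

\begin{theorem}
\label{thm.main}
Let the weights be integers at most $W$. Given a maximum weight matching and a core imputation, the leximin and leximax core imputations can be computed deterministically in time $O((m+n\log n)\log n\log W)$.
\end{theorem}

\begin{proof}
If $\log_2 W>n$, use Theorem \ref{thm.strong}. Otherwise run Algorithm \ref{alg.main}. When it stops, all scores are frozen, so $K(p,q)=\{y\}$ by Invariant 3. By Lemma \ref{lem.clock}, $y$ is the optimal point of the doubled game.

There are $O(n\log W)$ iterations by Lemma \ref{lem.outer}. We keep the active scores in a heap, at a cost of $O(\log n)$ per iteration and per change to a coordinate of $y$. Theorem \ref{thm.center} gives the stated time.
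\end{proof}

\section{Algorithm for Min-Spread Core Imputation}
\label{sec.min-spread}

No clock is needed for this solution concept, since the minimum spread has a closed form. Compute $L=\up{(p^0)}$ and $H=\dn{(q^0)}$. By Theorem \ref{thm.essential}, $a_i$ is essential exactly when $i\in I_e:=\{i:H_i>0\}$, and $b_j$ is essential exactly when $j\in J_e:=\{j:L_j<w_j\}$.

Define three numbers by the table below. In each entry, the pair $(i,j)$ ranges over the set shown.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|ll}
\sigma^*=\text{the least of} & q^0_j+d(i,j) & I_e\times N\\
 & w_j-p^0_i+d(i,j) & N\times J_e\\
 & (w_j+d(i,j))/2 & I_e\times J_e\\ \hline
\tau^*=\text{the greatest of} & w_i-q^0_j-d(i,j) & J_e\times N\\
 & p^0_i-d(i,j) & N\times I_e\\
 & (w_i-d(i,j))/2 & J_e\times I_e\\ \hline
\gamma^*=\text{the greatest of} & -d(i,j) & I_e\times I_e\\
 & w_i-w_j-d(i,j) & J_e\times J_e
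\end{array}
\]
The game has positive worth, so some agent is essential. The terms with $i=j$ then show that all three numbers are finite.

\begin{theorem}
\label{thm.spread}
The minimum spread is $\max\{\tau^*-\sigma^*,\gamma^*\}$. Given a maximum weight matching and a core imputation, a min-spread core imputation can be computed in $O(m+n\log n)$ time, for arbitrary weights.
\end{theorem}

\begin{proof}
We ask when some core imputation has all essential profits in $[\sigma,\tau]$. This adds to $K^0$ the bounds
\[ \sigma\le x_i\le\tau\quad(i\in I_e),\qquad w_j-\tau\le x_j\le w_j-\sigma\quad(j\in J_e). \]
There are now three kinds of lower bound and three kinds of upper bound. Lemma \ref{lem.basic}(2) gives one family of inequalities for each of the nine pairs. The family for $(p^0,q^0)$ holds, as the core is non-empty. The other eight are the rows of the table, and together they say
\[ \sigma\le\sigma^*,\qquad\tau\ge\tau^*,\qquad\tau-\sigma\ge\gamma^*. \]
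So the least possible value of $\tau-\sigma$ is as stated, and it is attained with $\sigma=\sigma^*$.

To evaluate the table, compute $\up{c}$ for three vectors $c$: the vector $p^0$, the vector equal to $0$ on $I_e$, and the vector equal to $w_i$ on $J_e$, the last two being $-\infty$ elsewhere. Each row is then a scan over $j$. One more run of Dijkstra's algorithm finds the least point that satisfies the bounds for the best $(\sigma,\tau)$.
\end{proof}

In Example \ref{ex.small}, $\sigma^*=2$, $\tau^*=6$ and $\gamma^*=6$.

\section{Running Times from Scratch}
\label{sec.scratch}

\begin{corollary}
\label{cor.scratch}
The leximin, leximax and min-spread core imputations can be computed deterministically in time:
\begin{enumerate}
\item $O(mn+n^2\log n)$ for arbitrary weights, by a combinatorial, strongly polynomial algorithm;
\item $O(m\sqrt n\log W)$ for integer weights, by a combinatorial algorithm;
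\item $m^{1+o(1)}\log W$ for integer weights.
\end{enumerate}
More generally, for integer weights, they can be computed in the time of any maximum weight bipartite matching algorithm plus $O(m\log^{O(1)}n\,\log W)$.
\end{corollary}

\begin{proof}
First find $M$. This takes $O(mn+n^2\log n)$ time by \cite{FT87}, and $O(m\sqrt n\log W)$ time by \cite{DS12}. It takes $m^{1+o(1)}\log W$ time by \cite[Theorem 1.1]{BCK23}, which derandomizes \cite{CKL22} and finds a minimum cost flow, with integer capacities at most $n$ and integer costs of absolute value at most $W$, within this bound.

Next add to $D$ a source with an arc of length $0$ to every node. The negated distances from the source form a potential. They can be found in $O(mn)$ time by the Bellman--Ford algorithm. For integer lengths at least $-W$, they can be found deterministically in $O(m\sqrt n\log W)$ time \cite{Gol95}, or in $O((m+n\log\log n)\log^2n\log(nW))$ time \cite{Duo26}. Lemma \ref{lem.basic} then gives the core imputation $\up{(p^0)}$. Now apply Theorems \ref{thm.strong}, \ref{thm.main} and \ref{thm.spread}.
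\end{proof}

\section{Discussion}
\label{sec.discussion}

For min-spread, the work that follows the matching is both near-linear and strongly polynomial. For leximin and leximax we have obtained each of these properties, but not both at once. This does not affect Corollary \ref{cor.scratch}, where the matching dominates in every case. It would matter if the Hungarian bound were improved.

The factor $\log R$ cannot be removed from Theorem \ref{thm.center}. If all nodes lie on a cycle of arcs of length zero, an adversary can cut off the current point $\Omega(\log R)$ times, and every coordinate must change each time. This is a limitation of maintaining a point explicitly; it is not a lower bound for the imputations.

We end with two open problems.
\begin{enumerate}
\item Given a maximum weight matching and a core imputation, can the leximin core imputation be found with $O(m\log^{O(1)}n)$ operations for arbitrary real weights?
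\item Our scores depend on one coordinate each, whereas the nucleolus also scores the slack of every edge. Can the nucleolus of the assignment game be found in near-linear time beyond the matching?
\end{enumerate}

\end{document}
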